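# Transversal factors: a constant error term and the exact Hajnal–Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery, Müyesser and Pehova determined, up to an error of $o(n)$, the minimum degree that forces a transversal $F$-factor in a collection of $n$-vertex graphs. For every graph $F$, we reduce the error to a constant depending only on $F$. For cliques and large $n$ we remove the error entirely. This proves, for large $n$, the transversal Hajnal–Szemerédi conjecture of Cheng, Han, Wang and Wang.

## 1. Introduction

A *graph collection* $\mathbf G=(G_c)_{c\in\mathcal C}$ is a family of graphs on a common vertex set $V$, indexed by *colours*. Put $\delta(\mathbf G)=\min_c\delta(G_c)$. A graph on $V$ is *rainbow* if its edges are given distinct colours so that an edge of colour $c$ lies in $G_c$. It is *transversal* if, moreover, it uses every colour.

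Throughout, $F$ is a graph with $h$ vertices, $t\ge1$ edges and chromatic number $r$. An *$F$-factor* is a set of disjoint copies of $F$ covering $V$.

### Previous results

Let $\sigma$ be the smallest size of a class in a proper $r$-colouring of $F$. The critical chromatic number is $\chi_{cr}(F)=(r-1)h/(h-\sigma)\in(r-1,r]$. Building on Komlós, Sárközy and Szemerédi [10], Kühn and Osthus proved the following for a single graph.

**Theorem A** ([11]). *For every $F$ there are an explicitly determined $\chi^*(F)\in\{\chi_{cr}(F),r\}$ and a constant $C_0$ with the following property. Put $\delta_F=1-1/\chi^*(F)$. For $h\mid n$, the least minimum degree forcing an $F$-factor in an $n$-vertex graph lies between $\delta_Fn-1$ and $\delta_Fn+C_0$.*

Put $\delta_F^T=\delta_F$ if $\delta_F\ge1/2$ or $F$ has a bridge, and $\delta_F^T=1/2$ otherwise. The main theorem of Montgomery, Müyesser and Pehova on factors is as follows.

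**Theorem B** ([14]). *Let $\varepsilon>0$ and let $n$ be a sufficiently large multiple of $h$. Every collection of $tn/h$ graphs on $n$ vertices with $\delta(\mathbf G)\ge(\delta^T_F+\varepsilon)n$ has a transversal $F$-factor.*

Cheng, Han, Wang and Wang [2] independently proved the case $F=K_r$. They conjectured that $\delta(\mathbf G)\ge(1-1/r)n$ suffices, exactly as in the Hajnal–Szemerédi theorem [6]; see also the survey [16]. Joos and Kim [8] proved this exact statement for $r=2$. The later general results on transversal embeddings and tilings [1, 5, 12] all have a linear error term. As far as I know, Theorem B is the best previous bound, both for general $F$ and for $K_r$ with $r\ge3$.

### New results

**Theorem 1.** *For every $F$ there is a constant $C$ such that the following holds whenever $h\mid n$. Every collection of $tn/h$ graphs on $n$ vertices with $\delta(\mathbf G)\ge\delta_F^Tn+C$ has a transversal $F$-factor.*

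**Theorem 2.** *Let $r\ge3$ and let $n$ be a sufficiently large multiple of $r$. Every collection of $\frac nr\binom r2$ graphs on $n$ vertices with $\delta(\mathbf G)\ge(1-1/r)n$ has a transversal $K_r$-factor.*

Identical copies of a slightly unbalanced complete $r$-partite graph show that the degree bound in Theorem 2 is best possible.

Theorem 1 is best possible up to the value of $C$. If $\delta_F^T=\delta_F$, this follows from Theorem A by taking identical graphs. Otherwise $F$ has no bridge, and an example from [14] applies: one colour is a balanced complete bipartite graph, and every other colour is its complement. Thus the transversal threshold is $\delta_F^Tn+O(1)$ for every $F$. The constant cannot be omitted in general, even for a single graph [11].

The proofs give no explicit value for $C$, or for how large $n$ must be in Theorem 2. We do not address the spanning tree theorem of [14].

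### Method

We treat colours as extra vertices of a hypergraph, as in [2]. We use absorption [15] in its lattice form [7, 9, 13]. Graphs of pairs that have many colours were used in [14], and stars were used to balance almost independent sets in [10, 11].

Two further ideas remove the linear error. First, one inequality for dual weights (Lemma 5.2) gives almost perfect tilings in the extremal and non-extremal cases at once. Second, for general $F$ we never determine the divisibility obstructions. Instead we apply Theorem A to an auxiliary graph and keep a bounded number of the resulting copies of $F$. These are few enough to be made rainbow, and they correct all residues.

## 2. Conventions and tools

Both proofs consider a sequence of counterexamples with $n\to\infty$. All objects depend on $n$, all assertions are for large $n$, and we freely pass to subsequences. Implied constants may depend on the sequence, but are uniform over the vertices, colours and bounded sets in question. A matching is *almost perfect* if it leaves $o(n)$ vertices uncovered. We write $g(S)=\sum_{x\in S}g(x)$.

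The first tool is the counting form of Erdős's theorem on complete partite hypergraphs [4].

**Lemma 2.1.** *Fix $j$ and $\ell$. If $|W|=O(n)$ and $\mathcal T\subseteq W^j$ has $\Omega(n^j)$ elements, then there are $\Omega(n^{j\ell})$ tuples $(Y_1,\dots,Y_j)$ of disjoint $\ell$-sets with $Y_1\times\dots\times Y_j\subseteq\mathcal T$.*

We call such a tuple a *box* in $\mathcal T$, with *sides* $Y_i$. The size of the sides is always a sufficiently large constant.

**Lemma 2.2.** *For $\varepsilon>0$ and $T\in\mathbb N$, let $K=\lceil T/\varepsilon\rceil$. Among any $K$ subsets of density at least $\varepsilon$ in a finite set, some $T$ have an intersection of density at least $1/\binom KT$.*

*Proof.* The number $x$ of subsets containing a random point has mean at least $T$. Since $\binom xT\ge x-T+1$, the mean of $\binom xT$ is at least $1$. ∎

**Lemma 2.3.** *Let $J$ be a $k$-uniform hypergraph on $\Theta(n)$ vertices with no almost perfect matching. Along a subsequence, there is $g:V(J)\to[-1,1]$ such that $g(V(J))\le-\Omega(n)$ and $g(e)\ge0$ for all but $o(n^k)$ edges $e$.*

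*Proof.* We may assume that every matching leaves $\Omega(n)$ vertices uncovered. Apply the weak hypergraph regularity lemma [3] with a parameter $\theta$ tending to zero sufficiently slowly. It partitions all but $O(\theta n)$ vertices into $p\ge1/\theta$ clusters of equal size $L$, with $p^k=o(n)$. All but $\theta p^k$ of the $k$-sets of clusters are *regular*: passing to subsets of size at least $\theta L$ changes their crossing density by at most $\theta$.

Let $R$ be the hypergraph of regular $k$-sets of density at least $2\theta$. All but $o(n^k)$ edges of $J$ lie across an edge of $R$. Let $(x_e)$ be a maximum fractional matching of $R$, of total weight $\nu$. We can greedily take $\lfloor(1-\theta)x_eL\rfloor$ disjoint edges across each $e\in R$, because every cluster keeps at least $\theta L$ uncovered vertices. Hence $k\nu L\le|V(J)|-\Omega(n)$.

By linear programming duality, $R$ has a fractional vertex cover $f$ of weight $\nu$ with values in $[0,1]$. Let $g=f(P)-1/k$ on each cluster $P$, and let $g=0$ elsewhere. ∎

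An *$\ell$-star* in a digraph consists of $\ell$ arcs with a common head. Their tails are its *leaves*.

**Lemma 2.4.** *Fix $\ell,K\ge1$ and let $d=o(n)$. In a loopless digraph on at most $n$ vertices, let $T$ be a set of at least $2n/K$ vertices, each of outdegree at least $d+K(\ell-1)$. Then there are $d$ disjoint $\ell$-stars with leaves in $T$.*

*Proof.* Delete all arcs with tails outside $T$. Let $L$ be the set of vertices of indegree at least $(\ell+1)d$. Stars centred in $L$ can be added greedily at the end. So we may assume that $d'=d-|L|\ge1$, and it suffices to find $d'$ disjoint stars avoiding $L$.

Suppose a maximal family of such stars has fewer than $d'$ members, and let $X$ be its vertex set. At least $\frac12|T|(d'+K(\ell-1))$ arcs start in $T\setminus(L\cup X)$ and end outside $L$. At most $(\ell+1)^2dd'=o(n)d'$ of them end in $X$. By maximality, at most $(\ell-1)n$ end elsewhere. This is a contradiction. ∎

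## 3. Lattice absorption

Let $H$ be a $k$-uniform hypergraph on a set $W$. Suppose $W$ is partitioned into sets $Z_i$ of size $\Theta(n)$, and every edge has exactly $k_i\ge1$ vertices in $Z_i$.

A set $U\subseteq W$ is *balanced* if $(|U\cap Z_i|)_i$ is proportional to $(k_i)_i$. It is *nearly balanced* if this holds up to errors $o(n)$. Assume that $W$ is nearly balanced and that the following hold along every subsequence.

**(H1)** For every $v\in W$, there are $\Omega(n^k)$ pairs $(S,u)$ with $|S|=k-1$ such that $S\cup\{v\}$ and $S\cup\{u\}$ are both edges.

**(H2)** There is a constant $\gamma>0$ with the following property. If $U$ is nearly balanced, $|W\setminus U|\le\gamma n$, and $g:U\to[-1,1]$ satisfies $g(U)\le-\Omega(n)$, then $\Omega(n^k)$ edges $e$ of $H[U]$ have $g(e)<0$.

Given a partition of $W$ into a constant number of *cells*, the *index vector* $\iota(S)$ lists the sizes of the intersections of $S$ with the cells. Along a subsequence, each vector is the index vector of either $\Omega(n^k)$ edges or $o(n^k)$ edges. In the first case we call the vector, and every $k$-set having it, *robust*. Let $\Lambda$ be the lattice generated by the robust vectors.

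**Proposition 3.1.** *Along a subsequence, the partition $(Z_i)$ can be refined into a constant number of cells of size $\Omega(n)$ so that the following hold.*

*(a) If $|W\setminus U|=o(n)$ and $\iota(U)\in\Lambda$, then $H[U]$ has a perfect matching.*

*(b) There is a constant $Q\in\mathbb N$ such that $\iota(U)\in\Lambda$ whenever $U$ is balanced and meets every cell in a multiple of $Q$ elements.*

*Proof.* **The cells.** A *link* for $u,v$ is a $(k-1)$-set that forms an edge with each of them. Let $\Gamma$ be the graph on $W$ joining two vertices if they have at least $\varepsilon n^{k-1}$ links. By (H1), $\delta(\Gamma)\ge\varepsilon n$ for a small constant $\varepsilon>0$. No edge of $\Gamma$ joins different sets $Z_i$.

Over all subsequences, refine $(Z_i)$ into as many sets of size $\Omega(n)$ as possible, subject to only $o(n^2)$ edges of $\Gamma$ joining different sets. Each set has size at least $\varepsilon n/2$, so a maximum exists. Only $o(n)$ vertices have fewer than $\varepsilon n/2$ neighbours in their own set. Move each of these to a set containing the largest number of its neighbours. The resulting sets are the cells.

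Each cell induces a subgraph of $\Gamma$ of minimum degree at least $2\varepsilon_1n$, for some constant $\varepsilon_1>0$. By maximality, there is a constant $\varepsilon_2>0$ such that every partition of a cell into two sets of size at least $\varepsilon_1n$ is crossed by at least $\varepsilon_2n^2$ edges.

**Connectors.** Let $u,v$ be distinct vertices of a cell $P$, and let $\varepsilon_3>0$ be a sufficiently small constant. Put $N_1=N_\Gamma(u)\cap P$. Obtain $N_{i+1}$ from $N_i$ by adding all vertices of $P$ with at least $\varepsilon_3n$ neighbours in $N_i$. While $|P\setminus N_i|\ge\varepsilon_1n$, each step adds $\Omega(n)$ vertices. Once this fails, $N_{i+1}=P$. By induction and the pigeonhole principle, $u$ and $v$ are therefore joined by $\Omega(n^{\ell-1})$ walks of some length $\ell=O(1)$.

Take the internal vertices of such a walk and one link for each of its edges. Almost all choices have no repeated vertex. We obtain $\Omega(n^{\ell k-1})$ *connectors* for $u,v$: sets $T$ of size $\ell k-1$ such that $H[T\cup\{u\}]$ and $H[T\cup\{v\}]$ both have perfect matchings. By adding disjoint edges to connectors, we may use the same $\ell$ for all pairs.

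**Absorbers.** Let $S=\{u_1,\dots,u_k\}$ be robust, and put $L=\ell k^2$. Choose an edge $\{v_1,\dots,v_k\}$ with $v_i$ in the cell of $u_i$, and a connector for each pair $u_i,v_i$, all disjoint from each other and from $S$. Their union $A$ has size $L$, and both $H[A]$ and $H[A\cup S]$ have perfect matchings. Call $A$ an *absorber* for $S$ if, in addition, all edges of $H[A]$ are robust. This last condition excludes only $o(n^L)$ sets, so $S$ has $\Omega(n^L)$ absorbers.

Let $H'$ consist of the robust edges of $H$. By (H2) and Lemma 2.3:

$$H'[U]\text{ has an almost perfect matching if $U$ is nearly balanced and }|W\setminus U|\le\gamma n.\tag{1}$$

**Proof of (a).** Select each $L$-subset of $U$ independently with probability $\theta n^{1-L}$, where $\theta>0$ is a small constant. By the Chernoff and Markov inequalities, there is an outcome with $O(\theta n)$ selected sets, $O(\theta^2n)$ intersecting pairs, and $\Omega(\theta n)$ selected absorbers for each robust $S$. The implied constants here do not depend on $\theta$.

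Delete every selected set that meets another one or is not an absorber. This leaves a disjoint family $\mathcal A$ containing $\Omega(n)$ absorbers for every robust $S$. Greedily choose a matching $M$ in $H'[U]$, disjoint from $\mathcal A$, with $\Omega(n)$ edges of each robust vector. For small $\theta$ we can do this so that $\mathcal A$ and $M$ together cover at most $\gamma n/2$ vertices.

By (1), a matching in $H'$ covers the rest of $U$ except for a set $Y$ of size $o(n)$. Then $\iota(Y)\in\Lambda$. Express $\iota(Y)$ in a fixed basis of $\Lambda$, and express that basis in terms of robust vectors. This gives $\iota(Y)=\sum_xz_xx$, where $x$ runs over robust vectors and the $z_x$ are integers with $|z_x|=o(n)$.

Whenever $z_x<0$, move $|z_x|$ edges with vector $x$ from $M$ into $Y$. Now $Y$ splits into $o(n)$ robust $k$-sets. Absorb these into distinct members of $\mathcal A$. The unused members of $\mathcal A$ have their own perfect matchings, so (a) follows.

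**Proof of (b).** Let $\mathcal L\supseteq\Lambda$ be the lattice of integer vectors whose sums over the sets $Z_i$ are proportional to $(k_i)$. Take $x\in\mathcal L$ with positive entries. For a small constant $\theta>0$, delete from $W$ a set with index vector $\lfloor\theta n\rfloor x$. Applying (1) before and after the deletion shows that $\lfloor\theta n\rfloor x$ is within $o(n)$ of the real span of $\Lambda$. Hence $x$ lies in that span.

Such vectors $x$ generate $\mathcal L$, so $\Lambda$ has finite index $Q$ in $\mathcal L$. For $U$ as in (b), we have $\iota(U)\in Q\mathcal L\subseteq\Lambda$. ∎

## 4. The structure of a counterexample

Put $a=1-\delta^T_F$ and $m=|\mathcal C|=tn/h$. If one of the theorems fails, there is a sequence of counterexamples with $n\to\infty$ and
$$\delta(\mathbf G)\ge(1-a)n+\omega .$$
For Theorem 1 we have $\omega\to\infty$. For Theorem 2 we have $\omega=0$, $F=K_r$ and $r\ge3$. Sections 4–6 apply to both.

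Either $a=1/r$ or $a=1/\chi_{cr}(F)$. Put $s=1-(r-1)a$, so that $0<s\le a$.

Fix a $b$-vertex graph $B$ that is a disjoint union of copies of $F$ and is $r$-partite with classes of sizes $ab,\dots,ab,sb$, in this order. If $a=1/r$, take $r$ copies of $F$ and permute their classes cyclically. Otherwise take $r-1$ copies, keep a class of size $\sigma$ last, and permute the other classes cyclically. For Theorem 2, simply take $B=K_r$. Put $\tau=e(B)=tb/h$. Since $\chi(B)=r$, any two classes of $B$ are joined by an edge.

Say that a vertex *misses* its non-neighbours, including itself. In each $G_c$, a vertex misses at most $an-\omega$ vertices. For nonempty $D\subseteq\mathcal C$ and $0<\theta<1$, let $G(D,\theta)$ be the graph of pairs that lie in $G_c$ for at least $\theta|D|$ colours $c\in D$. By double counting,
$$\text{in }G(D,\theta),\text{ every vertex misses at most }\frac{an-\omega}{1-\theta}\text{ vertices.}\tag{2}$$

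Let $w(xy)$ be the proportion of colours $c$ with $xy\in G_c$, and put $w(xx)=0$. Then $\sum_y(1-w(xy))\le an$ for every $x$.

Choose $q\in\{0,\dots,r-1\}$ as large as possible so that, along a subsequence, there are disjoint sets $I_1,\dots,I_q$ with
$$|I_j|=(a+o(1))n,\qquad \sum_{x,y\in I_j}w(xy)=o(n^2).$$
Summing the degree condition over $I_j$ gives $\sum_{x\in I_j,\,y\notin I_j}(1-w(xy))=o(n^2)$. Put $\beta=s/10$ and
$$V_j=\Big\{v:\sum_{y\in I_j}w(vy)\le\beta n\Big\}\quad(1\le j\le q),\qquad V_0=V\setminus\bigcup_{j\ge1}V_j .$$
For $j\ge1$ we have $|V_j\triangle I_j|=o(n)$, and each $v\in V_j$ satisfies $\sum_{y\notin I_j}(1-w(vy))\le(\beta+o(1))n$. In particular, $V_0,\dots,V_q$ are disjoint. We call them the *parts*. A pair is *crossing* if its ends lie in different parts.

Put $\rho=r-q\ge1$, $\alpha_0=(\rho-1)a+s$, and $\alpha_j=a$ for $j\ge1$. Thus $|V_i|=(\alpha_i+o(1))n$.

For a sufficiently small constant $0<\kappa\le\beta/10$, put $\eta=\kappa/2$ and $G=G(\mathcal C,\eta)$. The following hold.

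**(S1)** There are only $o(n^3)$ triples $(x,y,c)$ with $xy$ crossing and $xy\notin G_c$. Hence $G(D,\theta)$ contains all but $o(n^2)$ crossing pairs whenever $|D|=\Omega(n)$ and $\theta\le1/2$.

**(S2)** In $G$, any $i\le r-1$ vertices together miss at most $(ia+\kappa)n$ vertices. In particular, any $\rho-1$ vertices have at least $(s-2\kappa)n$ common neighbours in $V_0$.

**(S3)** Let $j\ge1$. In $G$, each vertex of $V_j$ misses at most $2\beta n$ vertices outside $V_j$, and each vertex of $V_0$ has at least $\beta n/2$ neighbours in $V_j$.

**(S4)** If $\rho\ge2$, every subset of $V_0$ of size at least $(a-2\kappa)n$ contains at least $\kappa n^2$ pairs with $w\ge3\kappa$.

The first three follow from (2) and the preceding estimates. If (S4) failed infinitely often for arbitrarily small $\kappa$, a diagonal subsequence would provide a further set $I_{q+1}$. This contradicts the choice of $q$.

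We use two consequences repeatedly. First, by (S1), all but $o(n^j)$ of the $j$-tuples of vertices have all their crossing pairs in $G$. So when counting tuples, we may ignore crossing pairs between their entries. Second, each edge of $G$ has $\Omega(n)$ colours. So any $o(n)$ edges of $G$ can be greedily given distinct colours while avoiding $o(n)$ forbidden ones.

A *frame* is a tuple $(x_1,\dots,x_r)\in V_1\times\dots\times V_q\times V_0^\rho$ that spans a clique in $G$.

**Lemma 4.1.** *Let $v\in V_i$. Then $v$ lies in $\Omega(n^{r-1})$ frames, in position $i$ if $i\ge1$ and in position $r$ if $i=0$.*

*Proof.* By (S3), $v$ has $\Omega(n)$ neighbours in each $V_j$ with $j\ne0,i$. Choose the remaining entries in $V_0$ one at a time, each adjacent to $v$ and to the earlier entries in $V_0$. By (S2) and (S3), there are at least $(s-2\kappa-2\beta)n$ choices each time. ∎

**Lemma 4.2.** *After possibly decreasing $\kappa$, there is a set $\mathcal E$ of $o(n)$ colours, empty if $r\ge3$, such that:*

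*(i) for $c\notin\mathcal E$, there are $\Omega(n^r)$ frames containing an edge of $G_c$;*

*(ii) for $c\in\mathcal E$, the graph $G_c$ has $\Omega(n^2)$ edges inside every part.*

*Proof.* Suppose first that $q\ge1$. Every vertex of $V_0$ lies in $\Omega(n^{\rho-1})$ cliques of order $\rho$ in $G[V_0]$. So (i) holds for every colour with $\Omega(n^2)$ crossing edges.

If $r\ge3$, every colour has this property. Indeed, $a<1/2$, and each vertex of $V_1$ has at least $(1-2a-o(1))n$ neighbours in $G_c$ outside $V_1$. If $r=2$, let $\mathcal E$ consist of the colours with at most $s^2n^2/4$ crossing edges. Then $|\mathcal E|=o(n)$ by (S1). Property (ii) holds because the degrees in $G_c$ sum to at least $(s^2-o(1))n^2$ over each part.

Now suppose $q=0$. If $r\ge3$, choose $x_1x_2\in G\cap G_c$ in $\Omega(n^2)$ ways and extend greedily using (S2).

If $q=0$ and $r=2$, then (ii) is automatic. Pass to a subsequence on which, for every rational $\theta>0$, the number of pairs with $w<\theta$ is $(\psi(\theta)+o(1))n^2$ for some $\psi(\theta)$. Since $\psi$ is monotone, we can take $\eta$ rational and so small that $\psi(\eta)-\psi(\theta)<s/8$ for all rational $0<\theta<\eta$.

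Let $\mathcal E$ consist of the colours with fewer than $sn^2/4$ edges in $G$. Every colour has at least $sn^2/2$ edges. So for fixed $\theta$ and large $n$, each colour in $\mathcal E$ has at least $sn^2/8$ edges with $w<\theta$. Hence $|\mathcal E|\,sn^2/8\le\theta mn^2$. As $\theta$ is arbitrary, $|\mathcal E|=o(n)$. ∎

## 5. The auxiliary hypergraph

Put $W=V\cup(\mathcal C\setminus\mathcal E)$ and $k=b+\tau$. Consider the rainbow copies of $B$ that avoid the colours in $\mathcal E$ and have exactly $\alpha_ib$ vertices in each $V_i$. For each such copy, let its vertices and colours together form an edge of $H$. The sets $Z_i$ of Section 3 are $V_0,\dots,V_q$ and $\mathcal C\setminus\mathcal E$. Then $W$ is nearly balanced.

We count edges of $H$ as follows.

**(†)** Suppose $\mathcal T\subseteq V_1\times\dots\times V_q\times V_0^\rho$ has $\Omega(n^r)$ elements. Suppose also that every pair within each tuple has $\Omega(n)$ colours in a set $D\subseteq\mathcal C\setminus\mathcal E$. Embed the $i$th class of $B$ in the $i$th side of a box in $\mathcal T$, and colour the edges one at a time from $D$. By Lemma 2.1, this produces $\Omega(n^k)$ edges of $H$.

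**Lemma 5.1.** *$H$ satisfies (H1).*

*Proof.* Let $c\notin\mathcal E$ be a colour. By Lemma 4.2, there are two positions whose entries form an edge of $G_c$ in $\Omega(n^r)$ frames. Apply (†) to these frames, avoiding the colour $c$. Every resulting copy of $B$ has an edge in $G_c$, and the colour of that edge can be replaced by $c$.

Now let $v\in V$, and let $p$ be its position in Lemma 4.1. Choose a frame $(x_j)$ with $x_p=v$. For each $j\ne p$, choose a colour $c_j\notin\mathcal E$ of the edge $vx_j$. Finally choose $u$ in the part of $v$ so that $ux_j\in G_{c_j}$ for every $j\ne p$.

Non-crossing conditions on $u$ arise only if $v\in V_0$. There are then $\rho-1$ of them, and they leave at least $(s-o(1))n$ choices. By (S1), the crossing conditions exclude only $o(n^{2r-1})$ choices in total. So we obtain $\Omega(n^{2r-1})$ tuples $(u,(x_j)_{j\ne p},(c_j)_{j\ne p})$.

Take a box of these tuples that avoids $v$. Embed class $p$ of $B$ in the side of $u$, and each other class $j$ in the side of $x_j$. Colour the edges between classes $p$ and $j$ with distinct colours from the side of $c_j$. Every other edge lies in $G$ and can be coloured in $\Omega(n)$ ways. By Lemma 2.1 this gives $\Omega(n^k)$ edges of $H$. In each, $v$ can replace a vertex of class $p$ without any change of colours. ∎

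The next proof orders the vertices by weight and chooses cliques greedily, as in [9]. To gain the slack required by (H2), we average the greedy choice with alternatives supplied by (S4).

**Lemma 5.2.** *$H$ satisfies (H2).*

*Proof.* Put $\lambda=\kappa/r$ and $\zeta=\lambda s$. Let $\gamma>0$ be sufficiently small in terms of $\kappa$ and $F$, and take $U$ and $g$ as in (H2). Let $\mu_i$ and $\mu_{\mathcal C}$ be the means of $g$ on $U\cap V_i$ and $U\cap\mathcal C$. Since $U$ is nearly balanced, there is a constant $\varepsilon>0$ with
$$b\sum_{i=0}^q\alpha_i\mu_i+\tau\mu_{\mathcal C}\le-\varepsilon.\tag{3}$$
Fix a constant $\xi>0$ that is sufficiently small in terms of $\varepsilon$, $\gamma$ and $F$. For $i\ge1$, the set $V_i'=\{x\in U\cap V_i:g(x)\le\mu_i+\xi\}$ has size $\Omega(n)$, because $g$ is bounded.

**Colours.** Order $U\cap\mathcal C$ by increasing $g$. Let $D_0$ and $D_1$ be the initial segments of proportions $\xi$ and $1-\kappa$, rounded up. Let $u_0\le u_1$ be the maxima of $g$ on these segments. Then
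$$(1-\kappa)u_0+\kappa u_1\le\mu_{\mathcal C}+2\xi.\tag{4}$$
Put $G'=G(D_0,\gamma)$. Each edge of $G'$ has $\Omega(n)$ colours in $D_0\subseteq D_1$. Since $|\mathcal C\setminus D_1|\le2\kappa m$, each pair with $w\ge3\kappa$ has $\Omega(n)$ colours in $D_1$.

**Vertices of $V_0$.** Order $U\cap V_0$ by increasing $g$, and put $n'=|U\cap V_0|/\alpha_0=(1+O(\gamma))n$. For $0<z\le\alpha_0$, let $U(z)$ consist of the first $\lceil zn'\rceil$ vertices, and let $\varphi(z)$ be the maximum of $g$ on $U(z)$. Then $\varphi$ is nondecreasing and $\int_0^{\alpha_0}\varphi=\alpha_0\mu_0$. By (2), any $i\le r-1$ vertices together miss at most $(ia+\zeta/2)n'$ vertices in $G'$.

Put $z_1=\xi$, and $z_i=(i-1)a+\zeta$ for $2\le i\le\rho$. Each of the following rules produces $\Omega(n^\rho)$ tuples $(y_1,\dots,y_\rho)$.

*Rule $0$.* Choose each $y_i\in U(z_i)$ in turn, adjacent in $G'$ to all earlier entries.

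*Rule $j$, for $1\le j<\rho$.* Choose $y_1,\dots,y_{j-1}$ as in Rule $0$. Their common $G'$-neighbourhood in $U(ja-\kappa)$ has size at least $(a-\kappa-\zeta/2)n'\ge(a-2\kappa)n$. Using (S4), choose $y_j,y_{j+1}$ in it with $w(y_jy_{j+1})\ge3\kappa$. Choose the later entries as in Rule $0$.

Extend these tuples by vertices of $V_1',\dots,V_q'$ so that all crossing pairs lie in $G'$, using (S1). Apply (†), with $D=D_0$ for Rule $0$ and $D=D_1$ for the other rules. Each rule yields $\Omega(n^k)$ edges of $H[U]$. We show that, for some rule, all these edges have negative weight.

**Averaging.** For $1\le j<\rho$, define the nonnegative numbers
$$A_j=\varphi(ja-\kappa)-\varphi(z_j),\qquad J_j=\varphi(z_{j+1})-\varphi(ja-\kappa).$$
Under Rule $j$, the vertices of an edge in $V_0$ have total weight at most $b\Phi_j$, where
$$\Phi_0=a\sum_{i<\rho}\varphi(z_i)+s\varphi(z_\rho)=\alpha_0\varphi(z_1)+\sum_{j=1}^{\rho-1}(\alpha_0-ja)(A_j+J_j),$$
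$$\Phi_j=\Phi_0+A_j-sJ_j\qquad(1\le j<\rho).$$
Bounding $\varphi$ from below by a step function gives
$$\alpha_0\mu_0\ge\alpha_0\varphi(z_1)-2\xi+\sum_{j=1}^{\rho-1}\big[(\alpha_0-ja+\kappa)A_j+(\alpha_0-ja-\zeta)J_j\big].$$

Give each Rule $j\ge1$ probability $\lambda$, and give Rule $0$ the remaining probability. The mean of $\Phi_j$ is
$$\Phi_0+\lambda\sum_{j=1}^{\rho-1}(A_j-sJ_j)\le\alpha_0\mu_0+2\xi+\sum_{j=1}^{\rho-1}\big[(\lambda-\kappa)A_j+(\zeta-\lambda s)J_j\big]\le\alpha_0\mu_0+2\xi.$$
The colours of an edge weigh at most $\tau u_0$ under Rule $0$, and at most $\tau u_1$ otherwise. Since $(\rho-1)\lambda\le\kappa$, the mean of these bounds is at most $\tau(\mu_{\mathcal C}+2\xi)$ by (4). For $i\ge1$, the vertices in $V_i$ weigh at most $ab(\mu_i+\xi)$.

By (3), the mean of the resulting upper bounds for $g(e)$ is at most $-\varepsilon+(3b+2\tau)\xi<0$. So the bound is negative for some rule. ∎

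From now on, fix the cells, the lattice $\Lambda$ and the integer $Q$ given by Proposition 3.1.

A perfect matching of $H[U]$ gives a rainbow $F$-factor on $U\cap V$ using exactly the colours in $U$. So the following contradicts the choice of $\mathbf G$.

> **Goal.** Find $o(n)$ disjoint copies of $F$, together rainbow and using every colour in $\mathcal E$, such that the set $U$ of unused vertices and colours satisfies $\iota(U)\in\Lambda$.

The numbers of unused colours and vertices are automatically in the ratio $t:h$. Hence $U$ is balanced as soon as the sizes $|U\cap V_i|$ are proportional to the $\alpha_i$.

## 6. Adjusting the sizes of the parts

By (S1), all but $o(n)$ vertices miss only $o(n)$ vertices outside their own part in $G$. Fix such a bound, and call these vertices *typical*. By (S2) and (S4):

$$\text{if $s=a$ and $\rho\ge2$, each $(\rho-1)$-clique of $G[V_0]$ lies in $\Omega(n^2)$ of its $(\rho+1)$-cliques.}\tag{5}$$

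Put $\Delta_0=(a-s)b$ if $s<a$, and put $\Delta_i=1$ in all other cases. For distinct $i,j\in\{0,\dots,q\}$, an *$(i,j)$-shift* is a rainbow copy of $B$ that avoids $\mathcal E$ and has

- $\alpha_ib+\Delta_i$ vertices in $V_i$,
- $\alpha_jb-\Delta_i$ vertices in $V_j$, and
- $\alpha_lb$ vertices in each other part $V_l$.

**Lemma 6.1.** *There is a constant $K$ with the following property. Let $X\subseteq V\cup\mathcal C$ have size $O(1)$. For $i\neq j$ let $f_{ij}=o(n)$ be nonnegative integers, and put $f_i=\sum_jf_{ij}$. Suppose that, whenever $\alpha_i=a$ and $f_i>0$,*
$$\delta(G_c[V_i\setminus X])\ge f_i+K(ab-1)\qquad\text{for all }c.$$
*Then there is a family of shifts avoiding $X$, pairwise disjoint in vertices and colours, with exactly $f_{ij}$ shifts of each type $(i,j)$.*

*Proof.* For each $i$ with $\alpha_i=a$, take a set $T_i\subseteq V_i\setminus X$ of $\lceil2n/K\rceil$ typical vertices. For large $K$, we can assign distinct colours $c(x)\notin\mathcal E\cup X$ to all these vertices. Draw an arc from $x\in T_i$ to $y\in V_i\setminus X$ when $xy\in G_{c(x)}$. Lemma 2.4 gives $f_i$ disjoint stars in $V_i\setminus X$, each with $ab$ typical leaves. Giving each arc the colour of its tail makes the union of all the stars rainbow. Reserve their vertices and colours.

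We extend the stars to shifts one at a time. Only $o(n)$ vertices and colours are ever used, reserved or forbidden.

Consider a star with centre $v\in V_i$ that is to become an $(i,j)$-shift. Since $\alpha_i=a$, exactly one position $p$ of a frame belongs to $V_i$, and class $p$ of $B$ has size $ab$. By Lemma 4.1 and the typicality of the leaves, there are $\Omega(n^{r-1})$ frames through $v$ whose other entries are available and adjacent in $G$ to every leaf. Take a box in the corresponding $(r-1)$-tuples.

Embed class $p$ of $B$ on the leaves. Embed on $v$ one vertex of a class whose position belongs to $V_j$. Embed all other vertices in their corresponding sides of the box. Edges inside the star keep their colours. The remaining edges lie in $G$ and are coloured greedily. This is an $(i,j)$-shift.

It remains to find $(0,j)$-shifts avoiding $o(n)$ vertices and colours when $\alpha_0\ne a$.

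- If $s<a$, take a box of frames and embed $B$ with classes $j$ and $r$ exchanged.
- If $s=a$, then $\rho\ge2$. By (S2) and (5), $G$ has $\Omega(n^{r+1})$ cliques consisting of a frame and one more vertex of $V_0$. Take a box of these, embed $B$ in its first $r$ sides, and move one vertex of class $j$ to the last side.

In both cases all edges lie in $G$ and are coloured greedily. ∎

## 7. Proof of Theorem 1

Here $\omega\to\infty$. We reach the Goal through Proposition 3.1(b).

**Step 1: group the exceptional colours.** For $c\in\mathcal E$, the set $\prod_iE(G_c[V_i])$ has density $\Omega(1)$ in $\prod_i\binom{V_i}2$, by Lemma 4.2. Repeated use of Lemma 2.2 therefore partitions $\mathcal E$ into a set $\mathcal E_0$ of size $O(1)$ and *bundles* of $Qbt$ colours each. The graphs of each bundle have $\Omega(n^2)$ common edges inside every part.

**Step 2: correct the residues.** Fix a cell $P^*$ consisting of colours, and put $G^*=G(P^*,\sqrt\omega/n)$. Each edge of $G^*$ has $\Omega(\sqrt\omega)$ colours in $P^*$, and this number tends to infinity. By (2),
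$$\delta(G^*)\ge(1-a)n+\omega-2\sqrt\omega\ge(1-a)n+\omega/2.$$
The following claim is a constant-error version of the colour covering lemma of [14].

*Claim. For every colour $c$, there is a copy of $F$, avoiding any $O(1)$ given vertices, with one designated edge in $G_c$ and all other edges in $G^*$.*

If $r\ge3$, greedily choose cliques $(x_1,\dots,x_r)$ of $G^*$ with $x_1x_2\in G_c$. Each entry is subject to at most $r-1$ adjacency conditions, so it has at least $sn-O(1)$ choices. A box of these cliques contains the required copy.

Let $r=2$. Suppose that $Y\subseteq N_{G^*}(x)$ and $|Y|\to\infty$. By Lemma 2.2, some $h$ vertices of $Y$ have $\Omega(n)$ common neighbours in $G^*$. So $G^*$ contains a $K_{h,h}$ with $x$ on one side and the other side in $Y$. It can be chosen to avoid any $O(1)$ other vertices.

- If $a=1/2$, take any available $x$ and put $Y=N_{G^*}(x)\cap N_{G_c}(x)$, so that $|Y|\ge\omega$. Embed $F$ in this $K_{h,h}$ with a non-isolated vertex at $x$.
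- If $a>1/2$, then $F$ has a bridge, by the definition of $\delta_F^T$. Take an available edge $xy\in G_c$, and disjoint copies of $K_{h,h}$ in $G^*$ through $x$ and $y$. Embed $F$ with the bridge on $xy$.

This proves the claim.

Choose a set $\mathcal C_0$ of $O(1)$ colours as follows. Take all of $\mathcal E_0$. From each colour cell other than $P^*$, take fewer than $Q$ colours so that a multiple of $Q$ remain. By the claim, there are disjoint copies $F_c$ for $c\in\mathcal C_0$. Since $1-a\ge\delta_F$ and $\omega\to\infty$, Theorem A gives an $F$-factor of $G^*$ on the remaining vertices.

Put $Q'=Qb\Delta_0$. From this factor, repeatedly discard $Q'$ copies whose vertex sets have the same index vector. When this is no longer possible, only $O(1)$ copies remain. Keep these, together with the copies $F_c$. Give the designated edge of each $F_c$ colour $c$. Greedily give the other $O(1)$ edges of the kept copies distinct colours from $P^*$.

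Let $X$ be the set of vertices and colours of the kept copies, and put $n'=|V\setminus X|$. The set $V\setminus X$ is the union of the discarded groups. So it meets every vertex cell in a multiple of $Q'$ elements, and $hQ'\mid n'$.

The total number $tn'/h$ of unused colours is a multiple of $Q$. So is the number of unused colours in $\mathcal E$, and in each colour cell other than $P^*$. Hence the same holds for $P^*$. Thus $Q$ divides $|P\setminus X|$ for every cell $P$.

**Step 3: balance the parts.** The numbers $d_i=|V_i\setminus X|-\alpha_in'$ are $o(n)$, have sum zero, and are multiples of $Q\Delta_0$. For pairs with $d_i>0>d_j$, choose nonnegative multiples $g_{ij}$ of $Q\Delta_0$ such that $\sum_jg_{ij}=d_i$ and $\sum_ig_{ij}=-d_j$.

Let $K'$ be $Q$ times the number of possible index vectors of $k$-sets. Put $f_{ij}=g_{ij}/\Delta_i+K'$ for these pairs, and $f_{ij}=0$ for all other pairs. If $\alpha_i=a$ and $f_i>0$, then
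$$\delta(G_c[V_i\setminus X])\ge|V_i\setminus X|-an+\omega=d_i+\omega-O(1)\ge f_i+K(ab-1).$$
So Lemma 6.1 applies.

Among the resulting $(i,j)$-shifts, keep exactly $g_{ij}/\Delta_i$, chosen in groups of $Q$ with equal index vectors. The surplus $K'$ makes this possible. The unused portions of the parts now have sizes proportional to the $\alpha_i$. Every cell still has a multiple of $Q$ unused elements.

**Step 4: use the bundles.** Bundles exist only if $r=2$. Treat them one at a time. Only $o(n)$ vertices are ever used, so the graphs of the current bundle still have $\Omega(n^2)$ common edges on the unused vertices of each $V_i$. By Lemma 2.1 and the pigeonhole principle, these edges contain $Q\alpha_ib$ disjoint copies of $F$ in $V_i$ whose vertex sets have the same index vector.

Altogether we obtain $Qb$ copies. Colour their $Qbt$ edges bijectively with the bundle. This preserves both the proportions of the parts and divisibility by $Q$.

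After the last bundle, every colour of $\mathcal E$ has been used. The unused set $U$ is balanced and meets every cell in a multiple of $Q$ elements. By Proposition 3.1(b), $\iota(U)\in\Lambda$. This achieves the Goal and proves Theorem 1. ∎

## 8. Proof of Theorem 2

Now $B=K_r$ with $r\ge3$, $a=s=1/r$, $\mathcal E=\emptyset$, and every $\Delta_i=1$. Since $ab=1$, Lemma 6.1 needs no spare degree. Step 2 above is no longer available, so we examine $\Lambda$ directly.

Let $\mathbf e_P$ be the unit vector of a cell $P$. Call cells $P,P'$ *equivalent* if $\mathbf e_P-\mathbf e_{P'}\in\Lambda$.

### All colour cells are equivalent

Let $P,P'$ be colour cells. There are $\Omega(n^r)$ tuples in $V_1\times\dots\times V_q\times V_0^\rho$ with one designated pair in $G(P,\eta)\cap G(P',\eta)$ and all other pairs in $G$. Indeed, if $q\ge1$, then by (S1) almost every frame works, with the crossing pair $x_1x_r$. If $q=0$, then (2) and $a\le1/3$ give $\Omega(n^2)$ choices for the designated pair, and we extend greedily by (S2).

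Colour the other pairs in all rainbow ways. By the pigeonhole principle, $\Omega(n^{k-1})$ of the resulting $(k-1)$-sets have the same index vector $y$. Each extends to an edge of $H$ by $\Omega(n)$ colours of $P$, and also by $\Omega(n)$ colours of $P'$. So $y+\mathbf e_P$ and $y+\mathbf e_{P'}$ are both robust.

### The vertex cells

The *pattern* of a clique in $G[V_0]$ is its index vector. Pass to a subsequence on which, for each $j\le\rho+1$, every pattern belongs to either $\Omega(n^j)$ or $o(n^j)$ cliques of order $j$. In the first case call the pattern *dense*. Dense patterns of order $\rho$ exist by (S2).

Let $y$ be a dense pattern of order $\rho$, and let $P_j\subseteq V_j$ be arbitrary cells for $1\le j\le q$. By (S1), there are $\Omega(n^r)$ frames with index vector $y+\sum_j\mathbf e_{P_j}$. Since all colour cells are equivalent, it follows that
$$y+\mathbf e_{P_1}+\dots+\mathbf e_{P_q}+\tau\mathbf e_P\in\Lambda\quad\text{for every colour cell }P.\tag{6}$$
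This has two consequences.

- For each $j\ge1$, all cells in $V_j$ are equivalent.
- If two dense patterns of order $\rho$ differ by $\mathbf e_{P}-\mathbf e_{P'}$, then $P$ and $P'$ are equivalent.

A *block* is the union of an equivalence class of cells in $V_0$. If $\rho=1$, the second consequence shows that $V_0$ is a single block.

Suppose $\rho\ge2$. Deleting one entry from a dense pattern leaves a dense pattern. So all cells in a dense pattern of order $\rho+1$ are equivalent. Thus only $o(n^{\rho+1})$ cliques of order $\rho+1$ in $G[V_0]$ meet two blocks. We deduce that only $o(n^2)$ edges of $G$ join different blocks.

- If $\rho\ge3$, then by (S2) and (5), every edge of $G[V_0]$ lies in $\Omega(n^{\rho-1})$ cliques of order $\rho+1$. The assertion follows.
- If $\rho=2$, then by (5), every vertex of $V_0$ lies in $\Omega(n^2)$ triangles of $G[V_0]$. So each cell $P\subseteq V_0$ forms a dense edge pattern with some cell $P'$ equivalent to $P$. Every cell forming a dense edge pattern with $P$ is equivalent to $P'$, and hence to $P$.

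By (S2), $\delta(G[V_0])\ge((\rho-1)a-\kappa-o(1))n$. So each block has at least $((\rho-1)a-2\kappa)n$ vertices. Since $|V_0|=(\rho a+o(1))n$, there are only two possibilities.

*Unsplit case.* The set $V_0$ is a single block.

*Split case.* We have $\rho=2$, and $V_0$ consists of two blocks $A,A'$, each of size at least $(a-2\kappa)n$. By the preceding argument, each spans $\Omega(n^3)$ triangles of $G$, and hence $\Omega(n^2)$ edges.

Let $U$ be a balanced set left after deleting a rainbow family of disjoint copies of $K_r$. In the unsplit case, $\iota(U)$ is a sum of vectors (6) and differences of equivalent cells, so $\iota(U)\in\Lambda$. In the split case, the same holds if $|U\cap A|$ is even. To see this, use $|U\cap A|/2$ vectors (6) with $y$ inside $A$, and $|U\cap A'|/2$ with $y$ inside $A'$.

### Balancing and parity

Put $N=n/r$ and $d_i=|V_i|-\alpha_in$. The $d_i$ are integers of absolute value $o(n)$ with sum zero. If $\alpha_i=a$, then for every colour $c$,
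$$\delta(G_c[V_i])\ge|V_i|-N=d_i.\tag{7}$$

In the unsplit case, choose integers $f_{ij}\ge0$, supported on pairs with $d_i>0>d_j$, so that $\sum_jf_{ij}=d_i$ when $d_i>0$ and $\sum_if_{ij}=-d_j$ when $d_j<0$. By (7), Lemma 6.1 provides these shifts. Removing them leaves a balanced set, which achieves the Goal.

In the split case, $\alpha_0=2a\neq a$. For $j\ge1$, put $f_{j0}=\max(d_j,0)$ and $f_{0j}=\max(-d_j,0)$, and let all other $f_{ij}$ be zero. Again Lemma 6.1 provides shifts whose removal leaves a balanced set $U$. We are done if $|U\cap A|$ is even, so suppose it is odd.

*Suppose some $(0,j)$-shift was used.* Both $A$ and $A'$ span $\Omega(n^3)$ triangles. So by (S1), we can replace this shift by a $(0,j)$-shift, disjoint from the others, whose three vertices in $V_0$ lie all in $A$ or all in $A'$. One of the two choices makes $|U\cap A|$ even.

*Suppose some $(j,0)$-shift was used.* Keep its edge inside $V_j$, with its colour. By (S3), the ends of this edge have $\Omega(n)$ common $G$-neighbours in $A$, in $A'$, and in every $V_i$ with $i\ne0,j$. By (S1), we can extend the edge to a new $(j,0)$-shift, disjoint from the others, whose single vertex in $V_0$ lies in whichever of $A,A'$ we choose. One choice makes $|U\cap A|$ even.

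*Suppose no shift was used.* Then $|V_0|=2N$, and both $|A|$ and $|A'|$ are odd. By symmetry, assume $|A'|\ge N$. Take a typical vertex $u\in A$ and any colour $c$. In $G_c$, the vertex $u$ misses at most $N$ vertices, one of which is $u$ itself. So $uv\in G_c$ for some $v\in A'$.

By (S3) and the typicality of $u$, the vertices $u$ and $v$ have $\Omega(n)$ common $G$-neighbours in each $V_j$ with $j\ge1$. By (S1), $uv$ extends to a copy of $K_r$ with one vertex in each of these parts and all its other edges in $G$. Give $uv$ colour $c$ and colour the other edges greedily. Removing this clique leaves a balanced set with an even number of vertices in $A$ and in $A'$.

The Goal is achieved in every case, which proves Theorem 2. ∎
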